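\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Endomorphisms of a Cuspidal Projective Envelope from a Single Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\bar{\pi}$ be an irreducible cuspidal, non-supercuspidal representation of $\GL_n(\F_q)$ in characteristic $\ell\nmid q$. For $\ell>n$, Paige identified the endomorphism ring of the projective envelope of $\bar{\pi}$ with a ring of invariants in the group ring of a cyclic group. We give a short proof of this theorem, including the explicit generator and its action. The proof uses the Deligne--Lusztig characters of one torus. It needs no Morita equivalence, no description of blocks, and no degree or value of a Steinberg character.
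\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Let $F$ be a $p$-adic field and let $k$ be a sufficiently large field of characteristic $\ell\neq p$. The local Langlands correspondence in families, established by Helm and Moss \cite{HelmCurtis,HelmMoss}, compares deformation rings of Galois representations with the Bernstein center of $\GL_n(F)$ over the Witt vectors $\W(k)$. Helm's study of this center \cite{HelmCenter} starts from the projective envelopes of cuspidal representations of finite general linear groups, and so leads one to ask for their endomorphism rings.

Paige answered this question for $\ell>n$ (Theorem 4.11 of \cite{Paige}), and his answer has recently been applied to level-raising congruences \cite{LPW}. The degree appearing in the statement is recalled in Definition \ref{Degree}.

\begin{thm*}[Paige]
Let $G=\GL_n(\F_q)$ and let $\ell$ be a prime with $\ell\nmid q$ and $2\leq n<\ell$. Let $k$ be a finite field of characteristic $\ell$ containing the $\ell$-regular $|G|$th roots of unity. Write $w$ for the order of $q$ modulo $\ell$ and $r$ for $\ord_\ell(q^w-1)$. If $\bar{\pi}$ is an irreducible cuspidal $k[G]$-module of degree $d<n$, with projective envelope $P$ over $\W(k)[G]$, then
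$$\End_{\W(k)[G]}(P)\cong\left\{a\in\W(k)[X]/(X^{\ell^r}-1)\ :\ a(X^{q^d})=a(X)\right\}.$$
This $\W(k)$-algebra is generated by $X+X^{q^d}+\cdots+X^{q^{n-d}}$.
\end{thm*}

Paige first passes to a unipotent block by the Morita equivalence of Bonnaf\'e and Rouquier \cite{BR}. He then shows that every endomorphism is induced by the center of the group ring, and computes the action of the class sums case by case. After the same reduction, one can instead obtain the isomorphism from a theorem of Bonnaf\'e and Kessar \cite{BK} on Gelfand--Graev modules. Their proof glues together the Curtis homomorphisms \cite{Curtis} of all the maximal tori and compares symmetrizing forms.

In this paper we work directly in $G$, with the torus $\F_{q^n}^\times$ alone. Attached to $\bar{\pi}$ is a family of Deligne--Lusztig characters $R_\zeta$, indexed by the $\ell^r$th roots of unity, and $R_\zeta(g)$ is a polynomial in $\zeta$ with coefficients in $\W(k)$. We use this fact twice. Following Curtis, we first use it to turn an endomorphism of $P$ into an invariant polynomial. We then use it to turn an invariant polynomial $a$ into a central element
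$$z_a=\frac{1}{\ell^r}\sum_{g\in G}\sum_{\zeta}a(\zeta)R_\zeta(g^{-1})\,g$$
of $\W(k)[G]$. On a cuspidal lift of $\bar{\pi}$, the element $z_1$ acts by an integer prime to $\ell$. It is therefore invertible on $P$, and $a\mapsto z_1^{-1}z_a$ is the desired isomorphism. The device of dividing by the image of $1$ is borrowed from Brou\'e's work on perfect isometries \cite{Broue}.

Section \ref{S:Char} records the classical results that we assume. Section \ref{S:Inv} finds the generator of the ring of invariants by the binomial theorem. Section \ref{S:Center} proves the theorem, with $\ell>n$ weakened to $\ell\nmid n/d$ (see Theorem \ref{Main}). Finally, Section \ref{S:Earlier} compares the argument with its predecessors.

\section{Generic Characters and the Projective Envelope}\label{S:Char}

Throughout, $G=\GL_n(\F_q)$ with $n\geq2$, the prime $\ell$ does not divide $q$, and $k$ is a finite field of characteristic $\ell$ containing the $\ell$-regular $|G|$th roots of unity. Put $\cO=\W(k)$ and let $L$ be obtained from the field of fractions of $\cO$ by adjoining all the $|G|$th roots of unity. Then $L$ is a splitting field for $G$ and has residue field $k$. Characters take values in $L$ and are extended linearly to the group ring. As usual, $\langle\alpha,\beta\rangle=|G|^{-1}\sum_g\alpha(g^{-1})\beta(g)$.

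Let $U$ be the group of unipotent upper-triangular matrices and let $\psi:U\to\cO^\times$ be a nondegenerate character. Since $|U|$ is a power of $q$, the idempotent $\eps_\psi=|U|^{-1}\sum_{u\in U}\psi(u^{-1})u$ lies in $\cO[G]$. An irreducible character of $G$ is \emph{generic} if it occurs in the Gelfand--Graev representation $L[G]\eps_\psi$.

We regard $T=\F_{q^n}^\times$ as a maximal torus of $G$. The \emph{conjugates} of a character $\theta:T\to L^\times$ are the characters $\theta^{q^i}$, and $\theta$ is \emph{in general position} if it has $n$ distinct conjugates. Write $R_\theta$ for the virtual character $(-1)^{n-1}R_T^G(\theta)$ of Deligne and Lusztig. The next two theorems are all that we assume about the representations of $G$. The first concerns characteristic zero only, and the second is the classification needed to define the degree.

\begin{thm}[Green, Gelfand--Graev, Deligne--Lusztig]\label{Classical}\leavevmode
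\begin{enumerate}
\item[(a)] There are integers $m(g,t)$, independent of $\theta$, such that
$$R_\theta(g)=\sum_{t\in T}m(g,t)\theta(t)\qquad(g\in G).$$
\item[(b)] The representation $L[G]\eps_\psi$ is multiplicity free. Exactly one generic irreducible character, $\chi_\theta$, occurs in $R_\theta$, and its coefficient is $1$. We have $\chi_\theta=\chi_{\theta'}$ if and only if $\theta$ and $\theta'$ are conjugate.
\item[(c)] If $\theta$ is in general position, then $R_\theta=\chi_\theta$, and this character is cuspidal of dimension $|G|/(|U||T|)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the character formula, Theorem 4.2 of \cite{DL}, which for $\GL_n$ is due to Green \cite{Green}. The nonzero $m(g,t)$ are, up to sign, values of Green functions. For (b), see Theorem 10.7 of \cite{DL} together with the orthogonality relations, Theorem 6.8. For (c), see Theorems 6.8, 7.1 and 8.3 of \cite{DL}.
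\end{proof}

\begin{thm}[Dipper, James]\label{Cuspidals}
The irreducible cuspidal representations of $G$ over $k$ are precisely the reductions of the $\chi_\theta$ with $\theta$ in general position. Two such characters $\theta$ give the same reduction if and only if their $\ell$-regular parts are conjugate.
\end{thm}

\begin{proof}
See \cite{Dipper,James}, or Section III.2 of \cite{Vigneras}.
\end{proof}

\begin{defn}\label{Degree}
Let $\bar{\pi}$ be the reduction of $\chi_\theta$, with $\theta$ in general position, and let $s$ be the $\ell$-regular part of $\theta$. The \emph{degree} of $\bar{\pi}$ is the number of conjugates of $s$.
\end{defn}

From now on we fix such $\bar{\pi}$, $\theta$ and $s$, with $\bar{\pi}$ of degree $d<n$. Note that $s$ takes values in $\cO^\times$. We put
$$e=n/d,\qquad Q=q^d,\qquad r=\ord_\ell(q^n-1),$$
and \emph{we assume that $\ell\nmid e$}. This is automatic if $\ell>n$.

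Let $X$ be a generator of the Sylow $\ell$-subgroup of $T$ and let $\mu$ be the group of $\ell^r$th roots of unity in $L$. For $\zeta\in\mu$, let $\theta_\zeta$ be the character of $T$ that has $\ell$-regular part $s$ and sends $X$ to $\zeta$. We abbreviate $R_{\theta_\zeta}$ and $\chi_{\theta_\zeta}$ to $R_\zeta$ and $\chi_\zeta$. We also put $\xi=\theta(X)$, so that $\chi_\xi$ is our chosen lift of $\bar{\pi}$.

By an \emph{orbit} in $\mu$ we mean an orbit of $\zeta\mapsto\zeta^Q$. Since $s^{q^i}=s$ exactly when $d$ divides $i$, Theorem \ref{Classical}(b) gives
\begin{equation}\label{Orbits}
\chi_\zeta=\chi_{\zeta'}\iff\zeta\text{ and }\zeta'\text{ lie in the same orbit}.
\end{equation}
For the same reason, the number of conjugates of $\theta_\zeta$ is $d$ times the length of the orbit of $\zeta$. Thus the orbit of $\xi$ has length $e$.

\begin{lem}\label{Order}
The order of $Q$ modulo $\ell$ is $e$. Hence $e<\ell$, and every orbit in $\mu$ other than $\{1\}$ has length $e$. If $\ell>n$, then $r=\ord_\ell(q^w-1)$, where $w$ is the order of $q$ modulo $\ell$.
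\end{lem}

\begin{proof}
We have $Q^e\equiv1\pmod{\ell^r}$, and there is an orbit of length $e>1$. So $r\geq1$ and $Q$ has order $e$ modulo $\ell^r$. The kernel of $(\Z/\ell^r\Z)^\times\to\F_\ell^\times$ is an $\ell$-group and $\ell\nmid e$, so the order modulo $\ell$ is also $e$. For the last claim, $w$ divides $n$ and $(q^n-1)/(q^w-1)\equiv n/w\not\equiv0\pmod{\ell}$.
\end{proof}

Let $P$ be the projective envelope of $\bar{\pi}$ over $\cO[G]$. The following observation is standard.

\begin{lem}\label{Summand}
We may take $P=\cO[G]\eps$ for an idempotent $\eps$. The representation $P\otimes L$ is multiplicity free, its constituents are generic, and $\chi_\xi$ is one of them.
\end{lem}

\begin{proof}
Write $\eps_\psi$ as a sum of orthogonal primitive idempotents of $\cO[G]$. As $\chi_\xi$ is generic, one of them, $\eps$, is nonzero on a $G$-stable lattice affording $\chi_\xi$. Its image is a direct summand of the lattice, so $\eps$ is also nonzero on the reduction $\bar{\pi}$. Thus the indecomposable projective module $\cO[G]\eps$ maps onto $\bar{\pi}$ and is its projective envelope. Finally, $L[G]\eps$ contains $\chi_\xi$ and is a summand of $L[G]\eps_\psi$.
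\end{proof}

The endomorphisms of $P$ are the right multiplications by elements of $E=\eps\cO[G]\eps$. On the irreducible representation with character $\chi$, the idempotent $\eps$ has rank $\chi(\eps)$. This is the multiplicity of $\chi$ in $P\otimes L$, so it is $0$ or $1$. In the first case $\chi$ vanishes on $E$. In the second, $h\in E$ acts on the $\chi$-summand of $P\otimes L$ by the scalar $\chi(h)$. An endomorphism is determined by these scalars, so $E$ is commutative and we identify it with $\End_{\cO[G]}(P)$. Since the non-generic irreducible characters vanish on $E$, Theorem \ref{Classical}(b) gives
\begin{equation}\label{Restrict}
\chi_\zeta(h)=R_\zeta(h)\qquad(h\in E,\ \zeta\in\mu).
\end{equation}

\section{A Generator for the Ring of Invariants}\label{S:Inv}

Let $B=\cO[X]/(X^{\ell^r}-1)$ be the group ring of the Sylow $\ell$-subgroup of $T$ and let $A\subset B$ be the subring fixed by $X\mapsto X^Q$. An element $b\in B$ is determined by its values $b(\zeta)$ for $\zeta\in\mu$, and it lies in $A$ exactly when these are constant on orbits. Let $\cS$ be a set of representatives for the orbits and put
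$$f=X+X^Q+\cdots+X^{Q^{e-1}}\in A,\qquad M(Y)=\prod_{\zeta\in\cS}\bigl(Y-f(\zeta)\bigr).$$
The result of this section is needed only for the explicit presentation in Theorem \ref{Main}.

\begin{pro}\label{Generator}
The polynomial $M$ lies in $\cO[Y]$, and $Y\mapsto f$ induces an isomorphism $\cO[Y]/(M(Y))\to A$.
\end{pro}

\begin{proof}
Put $N=(\ell^r-1)/e$ and $x=X-1$. The orbit sums of the monomials $X^j$ form a basis of $A$ and remain independent in $B/\ell B$. By Lemma \ref{Order}, $A/\ell A$ is therefore a subspace of dimension $N+1$ in $B/\ell B=k[x]/(x^{\ell^r})$.

Let $1\leq j\leq e$. The coefficient of $x^j$ in $f$ is $\sum_{i=0}^{e-1}\binom{Q^i}{j}$. Since $e<\ell$, we may view $\binom{Z}{j}$ as a polynomial over $\F_\ell$ of degree $j$ with no constant term. The $Q^i$ run through the $e$th roots of unity in $\F_\ell$, so the sum is $e$ times the coefficient of $Z^e$ in this polynomial. Hence, modulo $\ell$,
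$$f-e=\frac{x^e}{(e-1)!}+(\text{higher powers of }x).$$
The powers $(f-e)^i$ with $0\leq i\leq N$ thus vanish to the distinct orders $ie<\ell^r$, and so form a basis of $A/\ell A$. By Nakayama's lemma, $1,f,\ldots,f^N$ is a basis of $A$.

Evaluation identifies $A\otimes L$ with $L^{\cS}$, so $M$ is the characteristic polynomial of multiplication by $f$ on $A$. It therefore lies in $\cO[Y]$, is monic of degree $N+1$, and annihilates $f$.
\end{proof}

\section{Endomorphisms from Central Elements}\label{S:Center}

For $t\in T$, let $t_\ell$ be the $\ell$-part of $t$, which is a power of $X$. For $g\in G$, put
$$\rho_g=\sum_{t\in T}m(g,t)s(t)\,t_\ell\in B,$$
and extend $g\mapsto\rho_g$ linearly to $\cO[G]$. Theorem \ref{Classical}(a) then reads
\begin{equation}\label{Poly}
R_\zeta(h)=\rho_h(\zeta)\qquad(h\in\cO[G],\ \zeta\in\mu).
\end{equation}
We begin by passing from endomorphisms to invariants.

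\begin{pro}\label{Upper}
Every $\chi_\zeta$ occurs in $P\otimes L$. For $h\in E$, we have $\rho_h\in A$, and $h$ acts on the $\chi_\zeta$-summand by $\rho_h(\zeta)$.
\end{pro}

\begin{proof}
By \eqref{Restrict} and \eqref{Poly}, $\chi_\zeta(h)=\rho_h(\zeta)$, and so $\rho_h\in A$ by \eqref{Orbits}. Now take $h=\eps$. Every $\zeta$ reduces to $1$ in $k$, so the multiplicities $\chi_\zeta(\eps)=\rho_\eps(\zeta)$ all have the same image in $k$. Each is $0$ or $1$, and $\chi_\xi(\eps)=1$. Hence all of them are $1$.
\end{proof}

We now go in the other direction.

\begin{pro}\label{Lower}
Every constituent of $P\otimes L$ is one of the $\chi_\zeta$. For each $a\in A$, there is an endomorphism of $P$ that acts on the $\chi_\zeta$-summand by $a(\zeta)$ for all $\zeta\in\mu$.
\end{pro}

\begin{proof}
Put
$$z_a=\sum_{g\in G}\Bigl(\frac{1}{\ell^r}\sum_{\zeta\in\mu}a(\zeta)R_\zeta(g^{-1})\Bigr)g.$$
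By \eqref{Poly}, the coefficient of $g$ is the average over $\mu$ of the values of $a\rho_{g^{-1}}\in B$. This average is the coefficient of $X^0$ in $a\rho_{g^{-1}}$, so it lies in $\cO$. It is also a class function of $g$. Thus $z_a$ is a central element of $\cO[G]$.

On the irreducible representation with character $\chi$, the element $z_a$ acts by
$$\frac{\chi(z_a)}{\chi(1)}=\frac{|G|}{\ell^r\chi(1)}\sum_{\zeta\in\mu}a(\zeta)\langle R_\zeta,\chi\rangle.$$
Suppose that $\chi$ is generic. By Theorem \ref{Classical}(b), this scalar is zero unless $\chi=\chi_\zeta$ for some $\zeta$. In that case, by \eqref{Orbits} and the invariance of $a$, it is
\begin{equation}\label{Scalar}
c_\zeta\,a(\zeta),\qquad\text{where}\quad c_\zeta=\frac{|G|\cdot|\text{orbit of }\zeta|}{\ell^r\chi_\zeta(1)}.
\end{equation}
By Theorem \ref{Classical}(c),
$$c_\xi=e\cdot|U|\cdot\frac{q^n-1}{\ell^r},$$
which is an integer prime to $\ell$. So $z_1$ acts on $\bar{\pi}$ by a nonzero scalar, and the submodule $z_1P$ maps onto $\bar{\pi}$. As $P$ is a projective envelope, $z_1P=P$. Since $P$ is free of finite rank over $\cO$, it follows that $z_1$ is an automorphism of $P$.

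In particular, $z_1$ kills no constituent of $P\otimes L$. These constituents are generic, so each is some $\chi_\zeta$. By \eqref{Scalar}, the endomorphism $(z_1|_P)^{-1}\circ z_a|_P$ acts on the $\chi_\zeta$-summand by $a(\zeta)$.
\end{proof}

Combining the two directions gives the main result. When $\ell>n$, Lemma \ref{Order} shows that our $r$ agrees with that of Section \ref{S:Intro}, so the following contains the theorem stated there.

\begin{thm}\label{Main}
Let $G=\GL_n(\F_q)$ and let $k$ be a finite field of characteristic $\ell\nmid q$ containing the $\ell$-regular $|G|$th roots of unity. Let $\bar{\pi}$ be an irreducible cuspidal $k[G]$-module of degree $d<n$, with projective envelope $P$ over $\W(k)[G]$. Assume that $\ell\nmid n/d$ and put $r=\ord_\ell(q^n-1)$. Then $P\otimes L$ has character $\sum_{\zeta\in\cS}\chi_\zeta$, and there are isomorphisms of $\W(k)$-algebras
\begin{align*}
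\End_{\W(k)[G]}(P)&\cong\left\{a\in\W(k)[X]/(X^{\ell^r}-1)\ :\ a(X^{q^d})=a(X)\right\}\\
&\cong\W(k)[Y]\Big/\prod_{\zeta\in\cS}\left[Y-(\zeta+\zeta^{q^d}+\cdots+\zeta^{q^{n-d}})\right]
\end{align*}
under which $a$ acts on the $\chi_\zeta$-summand by $a(\zeta)$ and $Y$ corresponds to $X+X^{q^d}+\cdots+X^{q^{n-d}}$.
\end{thm}

\begin{proof}
The character of $P\otimes L$ is given by Lemma \ref{Summand}, \eqref{Orbits}, and the first assertions of Propositions \ref{Upper} and \ref{Lower}. Both $E$ and $A$ are therefore $\cO$-subalgebras of $L^{\cS}$, the former through its action on the summands and the latter through evaluation. Proposition \ref{Upper} says that $E\subset A$ and Proposition \ref{Lower} says that $A\subset E$. The second isomorphism is Proposition \ref{Generator}.
\end{proof}

\begin{rem}
By Theorem \ref{Cuspidals} and Lemma \ref{Order}, the $\chi_\zeta$ with $\zeta\neq1$ are the cuspidal lifts of $\bar{\pi}$. On these, $Y$ acts by $\zeta+\zeta^{q^d}+\cdots+\zeta^{q^{n-d}}$. The remaining summand is the generic character attached to $s$, that is, the generalized Steinberg character, and there $Y$ acts by $n/d$. This is the explicit form of the isomorphism given in the remark after Theorem 4.11 of \cite{Paige}. In particular, the annihilator of the generalized Steinberg summand is generated by $Y-n/d$, as is required for the application to the Bernstein center in Section 5 of \cite{Paige}.
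\end{rem}

\begin{rem}
The smallest example is $G=\GL_2(\F_2)=S_3$ with $\ell=3$. Here $P\otimes L$ is the sum of the two-dimensional Steinberg representation and the sign character, which is cuspidal. If $C_2$ and $C_3$ are the sums of the transpositions and of the $3$-cycles, then $z_1=1-C_2$ and $z_f=-2C_3$. These act on the two summands by $(1,4)$ and $(2,-4)$. Their quotient is $(2,-1)=(f(1),f(\xi))$.
\end{rem}

\section{Relation with Earlier Proofs}\label{S:Earlier}

Several of the ingredients above are known. The map $h\mapsto\rho_h$ on $E$ is a component of the homomorphism of Curtis (Theorem 4.2 of \cite{Curtis}). Its integrality and the identity \eqref{Restrict} can be found in Section 2 of \cite{BK}. The map $a\mapsto z_a$ is the adjoint of $\rho$. Brou\'e \cite{Broue} uses maps of this kind, normalized by the image of $1$, to show that perfectly isometric blocks have isomorphic centers. Paige \cite{Paige} already produces the endomorphisms of $P$ from central elements, and he also deduces Proposition \ref{Generator} from the order of vanishing of $f-e$ modulo $\ell$. He obtains that order from uniformizers in subfields of cyclotomic fields, with a direct computation in one boundary case. The binomial expansion handles all cases at once.

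The main simplification is the observation that $z_1$ is invertible on $P$, and that this can be read off from the dimension of one cuspidal character. It takes the place of three steps in \cite{Paige}. First, it determines the constituents of $P\otimes L$, which are quoted there from \cite{HelmCenter}. Second, it makes the scalars $c_\zeta$ cancel, so that no class sizes, Steinberg character values or congruences between them are computed. Third, it works for every $s$, so that the reduction by \cite{BR} is not needed. Since Proposition \ref{Upper} bounds all of $E$, there is also no need to construct a progenerator in order to show that the center surjects onto $E$.

The closest earlier argument is that of Bonnaf\'e and Kessar. For a finite reductive group whose Weyl group has order prime to $\ell$, they show that the unipotent part of the Gelfand--Graev module has endomorphism ring $(\cO S)^{N(S)}$, where $S$ is a Sylow $\ell$-subgroup, $N(S)$ is its normalizer, and $\cO$ is now a sufficiently large coefficient ring (Section 3 of \cite{BK}). To do so, they embed the endomorphism ring in a product of group rings of maximal tori, describe the image over the field of fractions, and prove by means of symmetrizing forms that the integral image is saturated. To reach Paige's theorem from there, one also uses the indecomposability of the unipotent part, the Morita equivalence, and a descent to $\W(k)$. Our proof retains only the Curtis homomorphism of one torus.

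The theorem of \cite{BK} is of course more general than ours in other directions. So are the descriptions of the endomorphism ring of the whole Gelfand--Graev module due to Helm and Moss \cite{HelmCurtis,HelmMoss}, Li \cite{Li}, and Li and Shotton \cite{LiShotton}, and the geometric treatment of Eteve \cite{Eteve}. We do not reprove these results. When $\ell$ divides $n/d$, the integer $c_\xi$ is divisible by $\ell$ and our argument does not apply.

\end{document}
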